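\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\pDiv}{\mathcal D}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Nef Cones in Equisingular Families}
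\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cox ring, nef cone, flip, minimal log discrepancy}

\begin{abstract}
The Mori chambers of a singular Fano variety may change under
deformation even if its Cox ring varies flatly, since a flip may deform
to an isomorphism. We prove that no flip is lost in a family of log
canonical pairs which has a simultaneous resolution, or in which the
sublevel sets of the minimal log discrepancy have no vanishing cycles.
Hence nef values, and nef cones of Fano fibers, are constant in these
families. This extends Wi\'sniewski's rigidity theorem to singular
varieties of every dimension, and the singularities are allowed to jump.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $X_0$ be a complex Mori Dream Space in the sense of Hu and Keel,
\cite{HK}. Its movable cone is divided into the nef cones of its small
$\Q$-factorial modifications, or SQM models. Altmann and Wi\'sniewski,
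\cite[Thm.~11, Cor.~12]{AW}, encode the Cox ring of $X_0$ by a
polyhedral divisor, that is by a function $\pDiv$ which is linear on
each of these chambers. Their paper ends with an example of a
deformation under which the chambers move. One would like to know when
they stay in place.

The basic positive result is due to Wi\'sniewski, \cite{W1,W2}: nef
values are constant in smooth projective families, and so is the nef
cone in a family of Fano manifolds. See \cite{LLR} for a K\"ahler
version. Its proof combines deformations of rational curves with the
Hard Lefschetz Theorem, and both need smoothness. However, SQM models of
manifolds are singular in general. For $\Q$-factorial terminal Fano
varieties, de Fernex and Hacon, \cite{dFH}, showed that the Cox ring
deforms flatly. They also proved that the chambers are constant in
dimension at most three, and in dimension four in the Gorenstein case;
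deformations of threefold flips go back to Koll\'ar and Mori,
\cite{KM92}. Totaro, \cite{Tot}, found that right beyond this range even
the nef cone may jump. He asked for the largest class of Fano varieties
for which it is constant.

We give an answer which puts no restriction on the dimension and allows
all log canonical singularities. What we restrict is the way the
singularities vary. A family is called \emph{equisingular} if it has a
simultaneous resolution, or if the sets where the minimal log
discrepancy is bounded by a constant have no vanishing cycles; see
Definition~\ref{def-equi}. The first condition is much weaker than local
triviality. The exceptional divisors may degenerate, and the topological
type of the singularities may change. Our main result,
Theorem~\ref{th-main}, says that in an equisingular family of log
canonical pairs $(X,\Delta)$, the center of a $(K_X+\Delta)$-negative
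birational contraction has no component inside a fiber.

The proof plays two estimates against each other, and it does not deform
any rational curve. After fixing the language in Section~\ref{mlds}, we
show in Section~\ref{flips} that a flip forces a small log discrepancy.
Starting from any subvariety which passes through the flipping locus,
the minimal log discrepancy grows by less than half of its dimension,
suitably counted. In Section~\ref{fibers} we show by a topological
argument that a locus confined to one fiber needs at least this much.
The two are compared in Section~\ref{equi}. One of our inputs is recent,
namely the lower semicontinuity of minimal log discrepancies. It was
conjectured by Ambro, and we take it from Landi's preprint \cite{Lan}.

In Section~\ref{fano} we return to Cox rings. Theorem~\ref{th-walls}
shows that all Mori chambers of a Fano family are constant provided that
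each value of $\pDiv$ can be realized on some smooth family. We do not
know whether flips preserve equisingularity. Thus the question whether
the chambers are constant in \emph{every} family of Fano manifolds is
not settled here. For the nef cone the result reads as follows.

\medskip\noindent
{\bf Corollary~\ref{cor-fano}.}
{\em Let $(X,\Delta)\to T$ be an equisingular family such that
$-(K_X+\Delta)$ is relatively ample. If an $\R$-Cartier divisor on $X$
is nef, or ample, on one fiber, then it is so on all fibers.}

\section{The language of minimal log discrepancies}\label{mlds}

\subsection{Pairs}\label{pairs}
We work over the complex numbers and follow \cite{KM98}. Subvarieties
are closed and irreducible. A pair $(X,\Delta)$ consists of a normal
variety and an effective $\Q$-divisor such that $K_X+\Delta$ is
$\Q$-Cartier. The log discrepancy of a prime divisor $E$ over $X$ is
denoted by $a(E,X,\Delta)$. All our pairs are log canonical. So these
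numbers are nonnegative, and their denominators are bounded.

For a subvariety $S\subsetneq X$, let $\mld(S)$ be the minimum of
$a(E,X,\Delta)$ over all $E$ whose center equals $S$. We set
$\mld(X):=0$. By \cite{Amb}, a general closed point $x\in S$ satisfies
\begin{equation}\label{eq-general}
\mld(x)=\mld(S)+\dim S.
\end{equation}

We will need the following standard computation on a smooth variety
$Y$. Let $B=\sum_i\beta_iB_i$ have simple normal crossings, with
$0\le\beta_i\le1$, and let $F$ be any effective $\Q$-divisor. If $E$ has
center $C\subset Y$, then
\begin{equation}\label{eq-snc}
a(E,Y,B)+\ord_E F\;\ge\;\codim C-\mult_C B+\mult_C F.
\end{equation}
Equality holds for the divisor obtained by blowing up the generic point
of $C$.

\subsection{Semicontinuity}\label{lsc}

\begin{theorem}[{\cite[Thm.~1.1]{Lan}}]\label{th-lsc}
For every pair $(X,\Delta)$, the function $x\mapsto\mld(x)$ on the
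closed points of $X$ is lower semicontinuous.
\end{theorem}

Thus the sublevel sets
$$
X_{\le c}:=\{x\in X\mid \mld(x)\le c\}
$$
are Zariski closed. Together with (\ref{eq-general}), the theorem gives
\begin{equation}\label{eq-lsc}
\mld(C)\;\le\;\mld(S)+\dim S-\dim C
\qquad\mbox{for subvarieties } C\subseteq S\subseteq X.
\end{equation}

\subsection{Flips}\label{flipdef}
A \emph{negative contraction} is a projective birational morphism
$g:X\to Z$ onto a normal quasiprojective variety such that
$-(K_X+\Delta)$ is $g$-ample. Its \emph{center} is the closed set
$g(\Exc g)\subset Z$, over which the fibers have positive dimension.

If $g$ is small, then its flip $g^+:X^+\to Z$ exists by
\cite[Thm.~1.1, Cor.~1.2]{Bir} or \cite[Thm.~1.6, Cor.~1.8]{HX}. This is
a small projective birational morphism such that $K_{X^+}+\Delta^+$ is
$\Q$-Cartier and $g^+$-ample, where $\Delta^+$ is the strict transform
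of $\Delta$. It is an isomorphism outside the center of $g$. By
\cite[Lemma~3.38]{KM98},
\begin{equation}\label{eq-improve}
a(E,X,\Delta)\;\le\; a(E,X^+,\Delta^+)
\end{equation}
for all $E$, and the inequality is strict if the image of $E$ in $Z$
lies in the center of $g$.

\section{The discrepancies of a flip}\label{flips}

\subsection{The setup}\label{flipsetup}
Let $g:X\to Z$ be a small negative contraction whose center $\Gamma$ is
irreducible of dimension $b$. We define
$$
\mu:=\min_E a(E,X,\Delta)\qquad\mbox{and}\qquad
\mu^+:=\min_E a(E,X^+,\Delta^+),
$$
with $E$ running through the prime divisors over $Z$ whose center on $Z$
equals $\Gamma$. By (\ref{eq-improve}) we have $\mu<\mu^+$.

Let $S\subseteq X$ be a subvariety with $g(S)\supsetneq\Gamma$. It is
not contained in $\Exc g$. Hence it has a strict transform
$S^+\subseteq X^+$, and $\mld(S^+)=\mld(S)$. For a general point
$z\in\Gamma$ we set
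$$
d:=\dim\big(S\cap g^{-1}(z)\big),\qquad
d^+:=\dim\big(S^+\cap (g^+)^{-1}(z)\big).
$$
Both sets are nonempty, because $g(S)=g^+(S^+)$ contains $z$.

\subsection{A dimension count}\label{krull}
For $S=X$, the next lemma is a form of the well known bound on the
dimensions of the two exceptional loci of a flip,
cf.~\cite[Lemma~5-1-17]{KMM}. We need it for an arbitrary $S$, on which
neither $g$ nor $g^+$ has to contract anything.

\begin{lemma}\label{lem-krull}
In the situation of {\rm(\ref{flipsetup})} we have
$\;\dim S-b\le d+d^++1$.
\end{lemma}

\begin{proof}
We are free to replace $Z$ by an affine neighborhood of $z$. Choose
$r>0$ such that $-r(K_X+\Delta)$ and $r(K_{X^+}+\Delta^+)$ are very
ample Cartier divisors. General sections $x_0,\dots,x_d$ of the former
have no common zero on $S\cap g^{-1}(z)$. Likewise, general sections
$y_0,\dots,y_{d^+}$ of the latter have no common zero on
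$S^+\cap(g^+)^{-1}(z)$. Since $g$ and $g^+$ are proper, we may shrink
$Z$ so that the $x_i$ have no common zero on $S$, and the $y_j$ have
none on $S^+$.

Over $Z\setminus\Gamma$, the two line bundles are mutually dual. So the
products $x_iy_j$ are regular functions there. They extend to $Z$, as
$Z$ is normal and $\codim\Gamma\ge2$. All of them vanish at $z$. Indeed,
otherwise some $x_i$ would have no zero outside $\Exc g$ over a
neighborhood of $z$. Since $g$ is small, it would have no zero at all
over this neighborhood. It would then trivialize an ample line bundle on
the positive dimensional fiber $g^{-1}(z)$.

The matrix $(x_iy_j)$ defines a morphism from $g(S)$ to the affine
variety of matrices of size $(d+1)\times(d^++1)$ and rank at most one.
This variety has dimension $d+d^++1$. The fiber over the zero matrix
contains $z$, and by the choice of the sections it is contained in
$\Gamma$. Hence $b\ge\dim g(S)-(d+d^++1)$, and $\dim g(S)=\dim S$.
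\end{proof}

\subsection{Half of the dimension}\label{half}
The idea of relating minimal log discrepancies to the dimensions of the
exceptional loci of a flip is Shokurov's, \cite{Sho}.

\begin{theorem}\label{th-half}
In the situation of {\rm(\ref{flipsetup})} we have
$\;\mu+\mu^+\le 2\mld(S)+\dim S-b+1$. In particular,
$$
\mu\;<\;\mld(S)+\frac{\dim S-b+1}{2}.
$$
\end{theorem}

\begin{proof}
Since $z$ is general, $S\cap g^{-1}(\Gamma)$ has a component $C$ of
dimension $b+d$ which maps onto $\Gamma$. By (\ref{eq-lsc}),
$$
\mu\;\le\;\mld(C)\;\le\;\mld(S)+\dim S-b-d.
$$
The same argument on $X^+$ gives $\mu^+\le\mld(S)+\dim S-b-d^+$. Adding
the two inequalities and applying Lemma~\ref{lem-krull} proves the first
claim. The second one follows from $\mu<\mu^+$.
\end{proof}

\section{Fibers without vanishing cycles}\label{fibers}

\subsection{Nearby cycles}\label{nearby}
Let $T$ be a smooth connected curve with a point $0\in T$. Let $Y$ be a
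reduced separated scheme of finite type over $T$, possibly reducible,
and let $Y_0$ be its fiber over $0$. We use the classical topology, and
$\psi$ denotes the functor of nearby cycles at $0$. We say that $Y$
\emph{has no vanishing cycles} if, for every choice of $0\in T$, the
specialization map $\Q_{Y_0}\to\psi\Q_Y$ is an isomorphism. In other
words, all Milnor fibers have the rational cohomology of a point. This
holds, for instance, if $Y$ is smooth over $T$.

We will use two standard properties of $\psi$, see \cite[4.4]{BBD} and
\cite[Ch.~8, 10]{KS}. First, it commutes with proper direct images.
Second, $\psi[-1]$ is exact for the perverse t-structure. In particular,
let $\cK$ be a constructible complex and $k$ an integer. Then
\begin{equation}\label{eq-artin}
\begin{split}
&\dim\supp\cH^i(\cK|_{Y\setminus Y_0})\le k-i\ \mbox{ for all } i\\
&\qquad\Longrightarrow\quad
\dim\supp\cH^i(\psi\cK)\le k-1-i\ \mbox{ for all } i.
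\end{split}
\end{equation}
Here a negative bound means that the support is empty.

\subsection{Spreading a fiber}\label{spread}
The number $2\dim V-\dim h(V)$ which appears below is familiar from the
Lefschetz theorems for maps with large fibers, \cite[Part~II]{GM}, and
from the defect of semismallness, \cite{dCM}. The use of a Lefschetz
type bound in the present context goes back to \cite{W1}. Besides a
bound, we need to keep track of where the fiber lies.

\begin{lemma}\label{lem-spread}
Let $h:Y\to Z$ be a proper morphism over $T$, and assume that $Y$ has no
vanishing cycles. Let $\Gamma\subseteq Z_0$ be a subvariety of dimension
$b$, and let $\Sigma$ be an irreducible component of $h^{-1}(\Gamma)$
mapping onto $\Gamma$. Then $\Sigma$ is contained in a subvariety
$V\subseteq Y$ which dominates $T$ and satisfies
$$
\dim V-\dim\Sigma\;\ge\;\frac{\dim h(V)-b+1}{2}.
$$
\end{lemma}

\begin{proof}
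Set $e:=\dim\Sigma-b$. The desired inequality is equivalent to
\begin{equation}\label{eq-large}
2\dim V-\dim h(V)\;>\;2e+b.
\end{equation}
For $j\ge0$, let $Y^j\subseteq Y$ be the closed set of points at which
the fiber of $h$ has local dimension at least $j$. It is a union of
components of fibers, each of dimension at least $j$. Hence every
irreducible component $V$ of $Y^j$ satisfies $\dim V-\dim h(V)\ge j$.
There are finitely many such $V$ in total. Shrinking $T$ around $0$, we
may assume that each of them dominates $T$ or lies in $Y_0$. Let
$W\subseteq Y$ be the union of those which dominate $T$ and satisfy
(\ref{eq-large}). It suffices to show that $\Sigma\subseteq W$.

Let $\iota:U:=Y\setminus W\hookrightarrow Y$ and
$\cK:=Rh_*\iota_!\Q_U$. The stalk of $\cH^i(\cK)$ at $z'\in Z$ is
$H^i_c(U\cap h^{-1}(z'),\Q)$. Suppose that it is nonzero and that
$z'\notin Z_0$. Then $U\cap h^{-1}(z')$ has a component of dimension
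$j\ge i/2$. So $z'\in h(V)$ for a component $V$ of $Y^j$ which dominates
$T$ and meets $U$. This $V$ violates (\ref{eq-large}), and thus
$$
\dim h(V)+i\;\le\;\dim h(V)+2j\;\le\;2\dim V-\dim h(V)\;\le\;2e+b.
$$
Therefore (\ref{eq-artin}) applies on $Z$ with $k=2e+b$. It shows that
the support of $\cH^{2e}(\psi\cK)$ has dimension less than $b$. So this
sheaf vanishes at a general point $z\in\Gamma$.

Specialization and restriction to $W$ give a commutative diagram
$$
\begin{array}{ccc}
H^{2e}\big(h^{-1}(z),\Q\big)&\longrightarrow&
\cH^{2e}(\psi Rh_*\Q_Y)_z\\[0.5ex]
\big\downarrow&&\big\downarrow\\[0.5ex]
H^{2e}\big(W\cap h^{-1}(z),\Q\big)&\longrightarrow&
\cH^{2e}(\psi Rh_*\Q_W)_z.
\end{array}
$$
The upper map is bijective, since $h$ is proper and $Y$ has no vanishing
cycles. The right hand map is injective, since its kernel is a quotient
of $\cH^{2e}(\psi\cK)_z=0$. Hence the left hand map is injective, too.

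Now assume that $\Sigma\not\subseteq W$. Remove from $\Sigma$ the set
$W$ and the other components of $h^{-1}(\Gamma)$. As $z$ is general,
what remains meets $h^{-1}(z)$ in a nonempty open subset of pure
dimension $e$. Pick a smooth point $y$ of this subset. Let $\alpha$ be
the image in $H^{2e}(h^{-1}(z),\Q)$ of the orientation class in
$H^{2e}(h^{-1}(z),\,h^{-1}(z)\setminus\{y\};\Q)$. It takes the value $1$
on the fundamental class of the compact component of $h^{-1}(z)$ through
$y$, so $\alpha\ne0$. But $\alpha$ restricts to zero on
$W\cap h^{-1}(z)$, because $y\notin W$. This contradicts the
injectivity.
\end{proof}

\section{Equisingular families and their contractions}\label{equi}

\subsection{Two kinds of equisingularity}\label{equidef}
A \emph{family} is a log canonical pair $(X,\Delta)$ together with a
surjective projective morphism $f:X\to T$ onto a smooth connected curve,
whose fibers $X_t$ are irreducible. If $X_t$ is normal and not contained
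in the support of $\Delta$, then $K_X+\Delta$ restricts to
$K_{X_t}+\Delta|_{X_t}$.

\begin{definition}\label{def-equi}
A family is \emph{equisingular} if it is of one of the following two
kinds.
\begin{itemize}
\item[(i)] There is a projective birational morphism $\pi:Y\to X$, with
$Y$ smooth over $T$, such that
$$
K_Y+B=\pi^*(K_X+\Delta)+F.
$$
Here $F$ is an arbitrary effective $\Q$-divisor, and
$B=\sum_i\beta_iB_i$ has simple normal crossings, with $0\le\beta_i\le1$
and all intersections $Y_I:=\bigcap_{i\in I}B_i$ smooth over $T$.
\item[(ii)] For every $c\in\Q$, the set $X_{\le c}$ from (\ref{lsc}) has
no vanishing cycles.
\end{itemize}
\end{definition}

\begin{remark}
If $\Delta=0$ and $X$ has canonical singularities, then we may take
$B=0$. In this case any projective resolution which is smooth over $T$
will do, with no condition on its exceptional locus. For arbitrary
singularities, (i) holds if there is a simultaneous log resolution. By
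functoriality of resolution, this includes the families which are
\'etale locally products. Condition (ii) does not refer to a resolution
at all.
\end{remark}

\subsection{Negative contractions deform}\label{main}
The two estimates can now be compared.

\begin{theorem}\label{th-main}
Let $(X,\Delta)\to T$ be an equisingular family, and let $g:X\to Z$ be a
negative contraction over $T$. Then every irreducible component of the
center of $g$ dominates $T$. In particular, if $g$ is not an
isomorphism, then it contracts a curve in every fiber $X_t$.
\end{theorem}

\begin{proof}
Assume that a component $\Gamma$ of the center lies in a fiber $Z_0$,
and set $b:=\dim\Gamma$. The fiber $Z_0=g(X_0)$ is an irreducible
divisor in the normal variety $Z$. So it is not contained in the center.
We remove the other components of the center from $Z$, and their
preimages from $X$ and, in case (i), from $Y$. Properness over $T$ is
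lost, but it is not needed below. Now $\Exc g$ is a proper closed subset
of the irreducible divisor $X_0$. Thus $g$ is small, and we are in the
situation of (\ref{flipsetup}).

Let $E$ be a divisor computing $\mu$. We will construct a subvariety
$S\subseteq X$ which dominates $T$, satisfies $g(S)\supseteq\Gamma$, and
has
\begin{equation}\label{eq-goal}
\mu\;\ge\;\mld(S)+\frac{\dim S-b+1}{2}.
\end{equation}
Since $S$ dominates $T$, we get $g(S)\supsetneq\Gamma$ and
$\dim g(S)=\dim S$. So this contradicts Theorem~\ref{th-half}.

Suppose first that the family is of the first kind. Let
$h:=g\circ\pi$, and let $C\subset Y$ be the center of $E$. Set
$I:=\{i\mid C\subseteq B_i\}$ and $\beta_I:=\sum_{i\in I}\beta_i$, with
the convention $Y_\emptyset=Y$. Choose an irreducible component $\Sigma$
of $Y_I\cap h^{-1}(\Gamma)$ containing $C$. It maps onto $\Gamma$, since
$C$ does. As $Y_I$ is smooth over $T$, Lemma~\ref{lem-spread} applies to
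$h|_{Y_I}$. It provides a subvariety $V$ dominating $T$ with
$C\subseteq\Sigma\subseteq V\subseteq Y_I$ and
$$
\dim V-\dim C\;\ge\;\dim V-\dim\Sigma\;\ge\;\frac{\dim h(V)-b+1}{2}.
$$
Set $S:=\pi(V)$, so that $g(S)=h(V)\supseteq\Gamma$. By
(\ref{eq-snc}),
$$
\mu\;=\;a(E,Y,B)+\ord_EF\;\ge\;\codim_YC-\beta_I+\mult_CF.
$$
If $V\ne Y$, then blowing up its generic point yields a divisor whose
center on $X$ is $S$. We have $\mult_VB\ge\beta_I$. Moreover,
$\mult_VF\le\mult_CF$, because $F$ is effective and $C\subseteq V$.
Hence
$$
\mld(S)\;\le\;\codim_YV-\beta_I+\mult_CF.
$$
This remains true for $V=Y$, as then $I=\emptyset$ and $\mld(S)=0$.
Subtracting, we obtain $\mu-\mld(S)\ge\dim V-\dim C$, which gives
(\ref{eq-goal}).

Suppose now that the family is of the second kind. Let $C\subset X$ be
the center of $E$. Then $\mld(C)=\mu$ by the minimality of $\mu$. Set
$c:=\mu+\dim C$. By (\ref{eq-general}), the closed set $X_{\le c}$
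contains $C$. Choose a component $\Sigma\supseteq C$ of
$X_{\le c}\cap g^{-1}(\Gamma)$, and apply Lemma~\ref{lem-spread} to the
restriction of $g$ to $X_{\le c}$. We get a subvariety $S$ dominating
$T$ with $C\subseteq S\subseteq X_{\le c}$ and
$$
\dim S-\dim C\;\ge\;\frac{\dim S-b+1}{2}.
$$
Again by (\ref{eq-general}), we have
$\mld(S)\le c-\dim S=\mu-(\dim S-\dim C)$. This gives (\ref{eq-goal}),
too.

The last claim follows since the center is proper over $T$.
\end{proof}

\begin{remark}
For a smooth family and $\Delta=0$ we recover the key step of \cite{W1}.
If $\Gamma$ is a point and $n=\dim X_t$, the argument says that the
flipping locus has dimension at most $n/2$ for topological reasons, and
greater than $n/2$ by Theorem~\ref{th-half}. In the singular case, $X$
itself is replaced by a subvariety $S$ which is selected by the divisor
computing $\mu$. We do not need to know anything about the singularities
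of $S$, or about the way its fibers vary.
\end{remark}

\subsection{Nef values}\label{nefvalues}

\begin{corollary}\label{cor-nef}
Let $(X,\Delta)\to T$ be an equisingular family, and let $L$ be a
relatively nef $\R$-Cartier divisor. If $K_X+\Delta+L$ is nef on one
fiber, then it is nef on all fibers. In particular, for relatively ample
$L$, the nef value
$$
\min\{\lambda\ge0\mid (K_X+\Delta+\lambda L)|_{X_t}\ \mbox{is nef}\,\}
$$
does not depend on $t$.
\end{corollary}

\begin{proof}
The divisor $D:=K_X+\Delta+L$ is nef on very general fibers,
\cite[1.4.14]{Laz}. Suppose that it is not relatively nef. Then it is
negative on an extremal ray of $\overline{\rm NE}(X/T)$, and so is
$K_X+\Delta$. By the contraction theorem for log canonical pairs,
\cite[Thm.~1.1]{Fuj}, this ray is contracted by a morphism $g:X\to Z$
over $T$ which is not an isomorphism. It contracts no curve in a very
general fiber. So it is birational, hence a negative contraction, and it
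contradicts Theorem~\ref{th-main}.
\end{proof}

For $L=0$, this says that an equisingular limit of minimal models is
minimal. Families of the first kind also arise by themselves in the
minimal model program.

\begin{corollary}\label{cor-mmp}
Let $Y\to T$ be a smooth projective morphism with connected fibers, and
run a $K_Y$-minimal model program over $T$. Then each step, up to and
including the first flip, contracts a curve in every fiber.
\end{corollary}

\begin{proof}
This is clear for a contraction of fiber type. Each model $X$ reached
before the first flip is terminal and receives a birational morphism
from $Y$. So it is equisingular of the first kind with $B=0$.
\end{proof}

\subsection{Example: A jumping singularity}\label{exjump}
For $n\ge3$, consider
$$
X=\{x_1^2+\dots+x_n^2+tw^2+w^3=0\}\subset\A^{n+1}\times\A^1_t.
$$
The fibers are singular exactly at the origin. The singularity is of
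type $A_1$ for $t\ne0$ and of type $A_2$ for $t=0$. Let $Y$ be the
blow-up of the $t$-axis. In the chart of $w$ it is given by
$\sum_ix_i^2+t+w=0$, and in the chart of $x_1$ by
$1+\sum_{i\ge2}x_i^2+tw^2+x_1w^3=0$. So $Y$ is smooth over $\A^1$. The
exceptional divisor has discrepancy $n-2$, and it is a family of smooth
quadrics degenerating to a cone.

Hence a family which is smooth outside a section, and looks like this
along the section, is of the first kind. It is not locally trivial. It
is not of the second kind either, since the Milnor number jumps. Such
families are the reason for allowing an arbitrary $F$ in
Definition~\ref{def-equi}.

The same freedom cannot be granted to $B$. Following \cite[\S4]{dFH},
let $X\to T$ be the standard smooth degeneration of $\PP^1\times\PP^1$
to the Hirzebruch surface $\mathbb F_2$. Let $R\subset X$ be swept out
by a line of that ruling which breaks into the $(-2)$-curve and a fiber.
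The contraction of the $(-2)$-curve is $(K_X+\varepsilon R)$-negative,
and its center is a point.

\section{Fano varieties}\label{fano}

\subsection{The nef cone}\label{fanonef}
On a log Fano variety, a small multiple of any class is adjoint. So
Corollary~\ref{cor-nef} controls the whole nef cone.

\begin{corollary}\label{cor-fano}
Let $(X,\Delta)\to T$ be an equisingular family such that
$-(K_X+\Delta)$ is relatively ample. If an $\R$-Cartier divisor on $X$
is nef, or ample, on one fiber, then it is so on all fibers.
\end{corollary}

\begin{proof}
Call the divisor $M$. For small $\varepsilon>0$, the divisor
$L:=\varepsilon M-(K_X+\Delta)$ is relatively ample, and
$K_X+\Delta+L=\varepsilon M$. This settles nefness. Moreover, $M$ is
ample on a fiber if and only if $M+\varepsilon(K_X+\Delta)$ is nef on it
for some $\varepsilon>0$.
\end{proof}

In particular, if the restriction maps $N^1(X/T)\to N^1(X_t)$ are
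bijective, then they identify all the cones $\Nef(X_t)$.

\subsection{The chambers of the Cox ring}\label{chambers}
Let $X\to T$ be a family of $\Q$-factorial terminal Fano varieties over
an affine curve. We recall the following from \cite[\S6]{dFH}. After an
\'etale base change, $X$ is $\Q$-factorial and terminal, the spaces
$N^1(X_t)$ are identified with $N^1(X/T)$, and the Cox rings of the
fibers form a flat family. The movable cone is constant. It is divided
into the nef cones of the SQM models $X^i$ of $X$ over $T$:
$$
\Mov(X_t)=\Mov(X/T)=\textstyle\bigcup_i\Nef(X^i/T).
$$
A \emph{wall} is a common facet of two of these chambers. It defines
small contractions $X^i\to Z\leftarrow X^j$. By flatness, the model
$\Proj\bigoplus_mH^0(X,mu)$ of a class $u$ restricts to the model of $u$
on each fiber. So a wall is also a wall for $X_t$ exactly if its
contraction is nontrivial over $t$, and $X_t$ has no further walls. We
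say that a wall \emph{persists} if it is a wall for every $X_t$.

For $u$ in the interior of $\Nef(X^i/T)$, the value $\pDiv(u)$ of the
p-divisor is the pull-back of $u$ from $X^i$, cf.~\cite[Cor.~12]{AW}. It
can be realized on any birational model dominating both $X$ and $X^i$.
We call the chamber \emph{resolvable} if there is such a model which is
smooth and projective over $T$. Different chambers may use different
models, and nothing is asked of the Chow quotient which carries all of
$\pDiv$ at once.

\begin{theorem}\label{th-walls}
Consider a wall, and choose the adjacent model $X^i$ such that $K_{X^i}$
is nonpositive on the curves contracted by $g:X^i\to Z$. The wall
persists in each of the following cases:
\begin{itemize}
\item[(a)] $K_{X^i}$ is negative on these curves, and $X^i\to T$ is
equisingular;
\item[(b)] the chamber $\Nef(X^i/T)$ is resolvable.
\end{itemize}
In particular, if all chambers are resolvable, then the Mori chamber
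decomposition of $\Mov(X_t)$ does not depend on $t$.
\end{theorem}

\begin{proof}
Case (a) is Theorem~\ref{th-main}. For (b), note first that $X^i$ is
terminal. Indeed, let $G$ be a general member of $|-mK_X|$ for a large
and divisible $m$. The pair $(X,\frac1mG)$ is terminal and its log
canonical divisor is $\Q$-linearly trivial. So it has the same
discrepancies as its transform on the small modification $X^i$.

Let $Y$ be smooth over $T$ with birational morphisms $\rho:Y\to X$ and
$\pi:Y\to X^i$. Let $\gamma\in N_1(X^i/T)=N_1(X/T)$ span the ray
contracted by $g$. If $K_{X^i}\cdot\gamma<0$, then we are in case (a).
So assume that $K_{X^i}\cdot\gamma=0$. The hyperplane $\gamma^\perp$
contains the relatively ample class $-K_X$. Hence there is a very ample
linear system on $X$ which is negative on $\gamma$.

Suppose that the wall does not persist. Then the center of $g$ has a
component in some fiber $Z_0$. Let $A$ be a general member of the linear
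system, and let $A^i$ be its strict transform on $X^i$. By Bertini's
theorem on $Y_0$, the divisor $\rho^*A$ is smooth over $T$ after
shrinking $T$ around $0$. Moreover, $\pi_*\rho^*A=A^i$. So we may write
$$
K_Y+\varepsilon\rho^*A=\pi^*(K_{X^i}+\varepsilon A^i)+F_\varepsilon
$$
with a $\pi$-exceptional divisor $F_\varepsilon$. Since $X^i$ is
terminal, $F_\varepsilon$ is effective for small rational
$\varepsilon>0$. Thus $(X^i,\varepsilon A^i)$ is an equisingular family
of the first kind, and $g$ is a negative contraction for it. This
contradicts Theorem~\ref{th-main}.
\end{proof}

\subsection{Example: Totaro's families}\label{extotaro}
The two constructions in \cite{Tot} show that some natural weakenings of
Definition~\ref{def-equi} are not sufficient.

Near the flipping locus, the first one is the total space $X$ of
$\cO(-1)^{\oplus(q+1)}$ over $\PP^p$, with $p>q>1$. In homogeneous
coordinates $x_i$ and fiber coordinates $\xi_i$, the map to $\A^1$ is
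$t=\sum_{i=0}^qx_i\xi_i$. The zero section is contracted to a point, and
the flip replaces it by $\PP^q$. Here $\mu=q+1$ and $\mu^+=p+1$, while
$\dim X=p+q+1$. So the first inequality of Theorem~\ref{th-half} is an
equality for $S=X$. The flipped family $X^+$ is smooth over $\A^1$,
whereas $t$ has critical points on $X$. Thus it is not enough to resolve
$Z$ or $X^+$ simultaneously, and Theorem~\ref{th-main} has no analogue
for $K$-positive contractions.

The second one is a family of Fano fourfolds with jumping nef cone. It
is smooth over $\A^1$ outside one point $x\in X_0$. Near $x$, the total
space is $\A^5/\{\pm1\}$ and $t$ is a nondegenerate quadratic form. The
Milnor fiber has the homotopy type of $S^4/\{\pm1\}=\R\PP^4$, which is
rationally acyclic. So $X$ itself has no vanishing cycles. However,
$\mld(x)=5/2$, and the set $X_{\le5/2}=\{x\}$ is confined to the special
fiber. Hence, in Definition~\ref{def-equi}(ii), it is not enough to look
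at $X$ alone. In this example the lost wall is accounted for by a single
smaller sublevel set.

\begin{thebibliography}{KM98}

\bibitem[AW]{AW} K.~Altmann and J.~A.~Wi\'sniewski,
\emph{P-divisors of Cox rings}, arXiv preprint, November 2009.

\bibitem[Amb]{Amb} F.~Ambro, \emph{On minimal log discrepancies},
Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bir]{Bir} C.~Birkar, \emph{Existence of log canonical flips and
a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem[dCM]{dCM} M.~de Cataldo and L.~Migliorini, \emph{The Hodge
theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38}
(2005), 693--750.

\bibitem[dFH]{dFH} T.~de Fernex and C.~D.~Hacon, \emph{Deformations of
canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651}
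(2011), 97--126; arXiv:0901.0389.

\bibitem[Fuj]{Fuj} O.~Fujino, \emph{Fundamental theorems for the log
minimal model program}, Publ. RIMS \textbf{47} (2011), 727--789.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse
theory}, Springer, 1988.

\bibitem[HX]{HX} C.~D.~Hacon and C.~Xu, \emph{Existence of log canonical
closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT},
Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on
manifolds}, Springer, 1990.

\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki,
\emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math.
\textbf{10} (1987), 283--360.

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of
three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992),
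533--703.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry
of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lan]{Lan} A.~Landi, \emph{Minimal log discrepancies are lower
semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry
I}, Springer, 2004.

\bibitem[LLR]{LLR} M.-L.~Li, X.-L.~Liu and S.~Rao, \emph{Deformation
invariance of canonical nefness in smooth K\"ahler morphisms},
arXiv:2609.14435.

\bibitem[Sho]{Sho} V.~V.~Shokurov, \emph{Letters of a bi-rationalist IV.
Geometry of log flips}, in: Algebraic geometry, de Gruyter, 2002,
313--328.

\bibitem[Tot]{Tot} B.~Totaro, \emph{Jumping of the nef cone for Fano
varieties}, J. Algebraic Geom. \textbf{21} (2012), 375--396;
arXiv:0907.3617.

\bibitem[W1]{W1} J.~A.~Wi\'sniewski, \emph{On deformation of nef
values}, Duke Math. J. \textbf{64} (1991), 325--332.

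\bibitem[W2]{W2} J.~A.~Wi\'sniewski, \emph{Rigidity of the Mori cone for
Fano manifolds}, Bull. London Math. Soc. \textbf{41} (2009), 779--781.

\end{thebibliography}
\end{document}
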